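\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\DCRC}{\mathsf{DCRC}^{\leq}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\rest}[1]{\overline{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
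\newtheorem{remark}[theorem]{Remark}

\title{The Variety Theorem for Partial Theories via Term Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the variety theorem of Di Liberti, Loregian, Nester and Soboci\'nski: there is a contravariant 2-adjunction between partial theories and locally finitely presentable categories, and its unit is an equivalence. The proof rests on one construction, the model of terms defined on a given domain. It uses neither idempotent splitting, nor the representation theorem for restriction categories, nor Gabriel--Ulmer duality. The adjunction itself consists of exchanging two arguments.
\end{abstract}

\maketitle

\section{Introduction}

An algebraist who needs a group with prescribed properties writes down generators and relations. This method accounts for much of the structure of the category of groups. Colimits exist because presentations can be merged, and every group is a directed colimit of finitely presented ones because every presentation is the union of its finite parts.

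Di Liberti, Loregian, Nester and Soboci\'nski~\cite{DLNS21} extended Lawvere's functorial semantics~\cite{Law63} to structures with partially defined operations. Their theories are \emph{discrete cartesian restriction} (DCR) categories, and their models take values in sets and partial functions. Their main result, the \emph{variety theorem}~\cite[Theorem~7.3]{DLNS21}, identifies the categories of models with the locally finitely presentable (LFP) categories, by means of a 2-adjunction
\[
  \Th : \LFP \leftrightarrows (\DCRC)^{\op} : \Mod
\]
whose unit is an equivalence.

Their proof passes through a third 2-category, that of categories with finite limits. One splits the domain idempotents of a theory and keeps the total maps; the result has finite limits by~\cite{CGH12}. One extends this construction, and the partial map construction, to 2-functors. One shows that these are adjoint, building on the representation theorem of~\cite{CL02}. Finally one composes with Gabriel--Ulmer duality~\cite{GU71,CV02}.

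\medskip
\textbf{Our contribution} is a proof by generators and relations that does without these four steps. It is organised around the functors $D_f$ that send a model to the domain of definition of an operation $f$.
\begin{itemize}
\item Each $D_f$ is represented by a term model, whose elements are just arrows of the theory.
\item Finitely many equations amount to the definedness of one operation. This shows at once that models have colimits and that each model is a directed colimit of term models.
\item The theory of an LFP category consists of natural partial operations, with all structure pointwise. The adjunction is then an exchange of arguments, and the unit is handled by the Yoneda lemma.
\end{itemize}
Beyond basic category theory and the first consequences of the restriction axioms, we use only the fact that finite limits commute with directed colimits of sets. No adjoint functor theorem and no structure theorem for LFP categories is needed.

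\runin{Related work}
The closest work is~\cite{DLNS21}; partial theories are also treated in Nester's thesis~\cite{Nes24}. The relational variety theorem of~\cite{Nes21} is likewise proved by splitting idempotents and appealing to an existing duality. We know of no earlier proof of the partial variety theorem that avoids this route.

The ingredients have well-known ancestors, and we claim only their adaptation and assembly. Our term models are the analogues of those of Palmgren and Vickers~\cite{PV07} for partial Horn logic, and especially of Kawase's representing models~\cite[\S2.2]{Kaw23}. Kawase takes local presentability as known, whereas here it is a consequence. Presenting a model by all its elements and all the equations between them is the method of diagrams from model theory. Recovering a theory from natural operations goes back to Lawvere~\cite{Law63}; see~\cite{DR26} for pointers to the related implicit partial operations. Obtaining the adjunction from one category that serves on both sides follows the view of Gabriel--Ulmer duality taken by Makkai and Pitts~\cite{MP87}. Our last step, from finitely presentable objects to all objects, is the usual density argument of~\cite[Ch.~1]{AR94}, which we write out.

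\runin{Structure of the paper}
Definitions and conventions are fixed in \S\ref{sec:background}. Term models are constructed in \S\ref{sec:models}, where we show that categories of models are LFP. The adjunction and its unit are the subject of \S\ref{sec:variety}.

\section{Background material}\label{sec:background}

\subsection{Discrete cartesian restriction categories}
We write $f\comp g$ for ``first $f$, then $g$'', and use the elementary form of the definitions~\cite{CL02,CL07,CGH12}.

\begin{definition}
A \emph{restriction category} assigns to each arrow $f\colon A\to B$ a \emph{domain idempotent} $\rest f\colon A\to A$ such that, whenever the types match,
\[
  \rest f\comp f=f,\qquad
  \rest f\comp\rest g=\rest g\comp\rest f,\qquad
  \rest{\rest f\comp g}=\rest f\comp\rest g,\qquad
  f\comp\rest g=\rest{f\comp g}\comp f.
\]
An arrow $f$ is \emph{total} if $\rest f=1$, and $f\leq g$ means $\rest f\comp g=f$.
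\end{definition}

It follows~\cite[\S2.1]{CL02} that $\leq$ is a partial order, that isomorphisms are total, and that
\begin{equation}\label{eq:basic}
  \rest{\rest f}=\rest f,\qquad
  \rest{f\comp\rest g}=\rest{f\comp g}\leq\rest f.
\end{equation}
In particular $\rest{f\comp g}=\rest f$ when $g$ is total.

\begin{definition}
A \emph{DCR category} is a restriction category with:
\begin{enumerate}
\item an object $I$ and total arrows $!_A\colon A\to I$, such that $f=\rest f\comp{!_A}$ for all $f\colon A\to I$;
\item objects $A\otimes B$ with total projections $\pi_1,\pi_2$, such that for all $f\colon C\to A$ and $g\colon C\to B$ there is a unique $\pair{f,g}\colon C\to A\otimes B$ with
\begin{equation}\label{eq:pair}
  \pair{f,g}\comp\pi_1=\rest g\comp f,\qquad
  \pair{f,g}\comp\pi_2=\rest f\comp g;
\end{equation}
\item arrows $\mu\colon A\otimes A\to A$ with $\delta\comp\mu=1$ and $\mu\comp\delta=\rest\mu$, where $\delta=\pair{1_A,1_A}$.
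\end{enumerate}
A \emph{CR functor} is a functor $F$ with $F\rest f=\rest{Ff}$ for which the comparison arrows ${!}\colon FI\to I$ and $\pair{F\pi_1,F\pi_2}\colon F(A\otimes B)\to FA\otimes FB$ are invertible. A \emph{lax transformation} $F\Rightarrow G$ is a family of total arrows $\alpha_A\colon FA\to GA$ with $Ff\comp\alpha_B\leq\alpha_A\comp Gf$ for all $f\colon A\to B$.

A \emph{theory} is an essentially small DCR category. Theories, CR functors and lax transformations form the 2-category $\DCRC$.
\end{definition}

\begin{remark}[Products]
In~\cite[Definition~3.7]{DLNS21} preservation of $I$ and $\otimes$ is written with equalities. These have to be read up to the comparison isomorphisms, as above. The proof there does so when it turns every finite-limit-preserving functor into a CR functor. Read literally, with the usual product of sets, they would leave the one-arrow theory without models, since $1\times1\neq1$.
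\end{remark}

\begin{remark}[Size]\label{rem:size}
A theory $\X$ has a small full subcategory $\X_0$ that meets every isomorphism class, contains $I$ and is closed under $\otimes$. The inclusion is an equivalence in $\DCRC$. Indeed, a quasi-inverse is given by conjugating with chosen isomorphisms, and $\rest{i\comp f\comp j}=i\comp\rest f\comp i^{-1}$ for invertible $i,j$.
\end{remark}

\subsection{Models}
Sets and partial functions form a DCR category $\Par$. There $\rest f$ is the identity on the domain of definition $\dom f$, the product $\otimes$ is the cartesian one, and $\mu$ is the map $(x,x)\mapsto x$ defined on the diagonal. An equation $f(x)=y$ always asserts that $f(x)$ is defined.

\begin{definition}
A \emph{model} of a theory $\X$ is a CR functor $M\colon\X\to\Par$. A \emph{homomorphism} $h\colon M\to N$ is a lax transformation, that is, a family of functions $h_A\colon MA\to NA$ with
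\begin{equation}\label{eq:hom}
  Mf(x)=y\quad\Longrightarrow\quad Nf(h_Ax)=h_By
  \qquad\text{for all }f\colon A\to B.
\end{equation}
These form a category $\Mod(\X)$. By precomposition, $\Mod$ is a 2-functor from $(\DCRC)^{\op}$ to categories; here $\op$ reverses only 1-cells.
\end{definition}

\begin{observation}\label{obs:test}
For $f,g\colon C\to A$ and a model $M$, the function $M(\pair{f,g}\comp\mu)$ is defined at $x$ exactly when $Mf(x)$ and $Mg(x)$ are defined and equal. To see this, identify $M(A\otimes A)$ with $MA\times MA$. By~\eqref{eq:pair}, $M\pair{f,g}$ is $x\mapsto(Mf(x),Mg(x))$, defined where both entries are. In particular $M\delta$ is the diagonal map. So $M\mu$ is defined on the diagonal because $\delta\comp\mu=1$, and nowhere else because $\mu\comp\delta=\rest\mu$.
\end{observation}

\subsection{Locally finitely presentable categories}

\begin{definition}
An object $C$ of a locally small category $\K$ is \emph{finitely presentable} if $\K(C,-)$ preserves directed colimits. We call $\K$ \emph{LFP} if it is cocomplete and every object is a directed colimit of objects from one fixed set of finitely presentable objects. An \emph{LFP morphism} is a right adjoint that preserves directed colimits. With natural transformations as 2-cells, these form the 2-category $\LFP$.

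A functor $\K\to\Set$ is \emph{finitely represented} if it is representable and preserves directed colimits, that is, if it is represented by a finitely presentable object.
\end{definition}

\begin{observation}\label{obs:rep}
By the Yoneda lemma, a diagram of representable functors comes from a diagram of the opposite shape in $\K$, and
\begin{equation}\label{eq:lim}
  \textstyle\lim_j\K(C_j,-)\cong\K(\colim_jC_j,-)
\end{equation}
whenever the colimit exists. Finite limits commute with directed colimits in $\Set$, so the finitely represented functors on an LFP category are closed under finite limits. They are also stable under precomposition with an LFP morphism $R$, because $\K(C,R-)$ is represented by $LC$ when $L\dashv R$.
\end{observation}

\section{Models of partial theories}\label{sec:models}

Fix a theory $\X$. By~\eqref{eq:hom}, each arrow $f\colon A\to B$ gives a functor
\[
  D_f\colon\Mod(\X)\to\Set,\qquad D_f(M)=\dom Mf\subseteq MA.
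\]
In particular $D_{1_A}(M)=MA$.

\subsection{Domains and term models}

\begin{lemma}\label{lem:domains}
\leavevmode
\begin{enumerate}
\item A homomorphism $h\colon M\to N$ is invertible if every $D_f(h)$ is bijective.
\item $\Mod(\X)$ has directed colimits, and every $D_f$ preserves them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $h_A=D_{1_A}(h)$ is bijective. Suppose $Nf(h_Ax)=h_By$. Then $Mf(x)$ is defined, since $D_f(h)$ is surjective and $h_A$ is injective. It equals $y$, since $h_B$ is injective. So the inverses $h_A^{-1}$ satisfy~\eqref{eq:hom}.

(2) View a partial function as a span with injective left leg. For a directed diagram $(M_i)$ the spans $M_iA\hookleftarrow D_f(M_i)\to M_iB$ are natural in $i$. Put $MA=\colim_iM_iA$ and let $Mf$ be the colimit of these spans. Directed colimits of sets preserve injections, pullbacks and finite products. The first property makes $Mf$ a partial function, with domain $\colim_iD_f(M_i)$. The second gives $M(f\comp g)=Mf\comp Mg$, as spans compose by pullback. The third makes the comparison arrows invertible. Clearly $M1=1$, and $M\rest f=\rest{Mf}$ because the span of a domain idempotent is the left leg taken twice. Thus $M$ is a model.

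By construction, $Mf(x)=y$ holds exactly when it holds in some $M_i$ for some representatives of $x$ and $y$. So the maps $M_i\to M$ are homomorphisms, and a family of functions $MA\to NA$ is a homomorphism as soon as its composites with them are. Hence $M$ is the colimit.
\end{proof}

\begin{definition}
The \emph{term model} $Y_t$ of an arrow $t$ with source $A$ is given by
\[
  Y_t(B)=\{\,u\colon A\to B\mid\rest u=\rest t\,\},\qquad
  Y_t(g)(u)=\begin{cases}
    u\comp g&\text{if }\rest{u\comp g}=\rest t,\\
    \text{undefined}&\text{otherwise.}
  \end{cases}
\]
\end{definition}

Think of $Y_t$ as generated by one element of sort $A$, subject only to $t$ being defined there.

\begin{lemma}\label{lem:term}
$Y_t$ is a model, and $h\mapsto h_A(\rest t)$ is a natural bijection $\Mod(\X)(Y_t,M)\cong D_t(M)$. Hence $D_t$ is finitely represented and $Y_t$ is finitely presentable.
\end{lemma}

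\begin{proof}
Let $u\in Y_t(B)$. By~\eqref{eq:basic} we have $\rest{u\comp g\comp g'}\leq\rest{u\comp g}\leq\rest t$. So if $Y_t(g\comp g')$ is defined at $u$ then so is $Y_t(g)$, and it follows that $Y_t$ is a functor. Again by~\eqref{eq:basic}, $Y_t(\rest g)$ is defined at $u$ exactly when $Y_t(g)$ is, and its value is then $u\comp\rest g=\rest{u\comp g}\comp u=u$. So $Y_t$ preserves domain idempotents. The set $Y_t(I)$ has the single element $\rest t\comp{!_A}$. For $u\in Y_t(B)$ and $v\in Y_t(C)$, condition~\eqref{eq:pair} gives a unique $w$ with $w\comp\pi_1=u$ and $w\comp\pi_2=v$. It lies in $Y_t(B\otimes C)$, as $\rest w=\rest{w\comp\pi_1}=\rest t$. Thus $Y_t$ is a model.

Every element $u$ of $Y_t$ equals $Y_t(u)(\rest t)$. Taking $u=t$ shows $\rest t\in D_t(Y_t)$. So a homomorphism $h\colon Y_t\to M$ sends $\rest t$ to some $x\in D_t(M)$, and it must then be given by
\[
  h_B(u)=Mu(x).
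\]
Conversely, this formula is defined for any $x\in D_t(M)$, because $\rest u=\rest t$ implies $\dom Mu=\dom Mt$. It satisfies~\eqref{eq:hom} since $M$ is a functor, and it sends $\rest t$ to $x$. The last claim follows from Lemma~\ref{lem:domains}(2).
\end{proof}

\subsection{Generators and relations}

\begin{definition}
A \emph{presentation} $S$ consists of a set of variables $v$, each with a sort $A_v\in\X$, and a set of formal equations $f(v)=w$ with $f\colon A_v\to A_w$. A \emph{solution} in a model $M$ is a family of elements $x_v\in MA_v$ with $Mf(x_v)=x_w$ for each equation. By~\eqref{eq:hom}, solutions form a functor $\Sol_S\colon\Mod(\X)\to\Set$.
\end{definition}

\begin{lemma}\label{lem:presentations}
$\Sol_S$ is represented by a directed colimit of term models.
\end{lemma}

\begin{proof}
Suppose first that $S$ has finitely many variables and equations. Let $A$ be the $\otimes$-product of the objects $A_v$ (or $I$, if there are no variables), with projections $p_v$. These give a natural bijection $MA\cong\prod_vMA_v$. Let $t\colon A\to A$ be the composite, possibly empty, of the idempotents
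\[
  \rest{\pair{p_v\comp f,\;p_w}\comp\mu},
\]
one for each equation $f(v)=w$. By Observation~\ref{obs:test} the bijection restricts to $D_t\cong\Sol_S$. So $Y_t$ represents $\Sol_S$.

In general, the finite subpresentations $S'\subseteq S$ form a directed poset, and $\Sol_S=\lim_{S'}\Sol_{S'}$. Now apply~\eqref{eq:lim}; the colimit exists by Lemma~\ref{lem:domains}(2).
\end{proof}

\begin{proposition}\label{prop:lfp}
$\Mod(\X)$ is LFP, and every model is a directed colimit of term models.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:size} we may assume $\X$ small, so that the term models form a set. Let $(M_j)$ be a small diagram of models. Take a variable $[j,A,x]$ of sort $A$ for each $x\in M_jA$, and the equations
\begin{align*}
  f([j,A,x])&=[j,B,y]&&\text{whenever }f\colon A\to B\text{ and }M_jf(x)=y,\\
  1_A([j,A,x])&=[j',A,h_Ax]&&\text{for each arrow }h\colon M_j\to M_{j'}\text{ of the diagram.}
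\end{align*}
By~\eqref{eq:hom}, a solution in $N$ is precisely a cocone with vertex $N$. So by Lemma~\ref{lem:presentations} the diagram has a colimit, which is a directed colimit of term models. Every model is the colimit of a one-object diagram, and term models are finitely presentable by Lemma~\ref{lem:term}.
\end{proof}

\section{The Variety Theorem}\label{sec:variety}

We can now prove~\cite[Theorem~7.3]{DLNS21}.

\begin{theorem}\label{thm:main}
The 2-functor $\Mod$ takes values in $\LFP$, and is the right adjoint in a 2-adjunction
\[
  \Th : \LFP \leftrightarrows (\DCRC)^{\op} : \Mod
\]
whose unit $\eta\colon\K\to\Mod(\Th(\K))$ is an equivalence for every $\K$. In particular, a category is LFP if and only if it is equivalent to the category of models of a theory.
\end{theorem}

The 2-adjunction will be strict; for its restriction to small theories see Remark~\ref{rem:small}. We first describe the LFP morphisms into a category of models. This description dictates the definition of $\Th$ and yields the adjunction. The unit comes last.

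\runin{Morphisms into a variety}
The functors $D_f$ detect LFP morphisms.

\begin{lemma}\label{lem:morphisms}
Let $\K$ be LFP. A functor $R\colon\K\to\Mod(\X)$ is an LFP morphism if and only if $D_fR$ is finitely represented for every arrow $f$ of $\X$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:term} and Observation~\ref{obs:rep}. For sufficiency, let $(Z_i)$ be a directed diagram in $\K$. Both $D_f$ and $D_fR$ preserve directed colimits, so every $D_f$ inverts the comparison $\colim_iRZ_i\to R(\colim_iZ_i)$. By Lemma~\ref{lem:domains}(1) the comparison is invertible. Next, write a model $M$ as $\colim_iY_{t_i}$. Then $\Mod(\X)(M,R-)\cong\lim_iD_{t_i}R$, which is representable by~\eqref{eq:lim}. So $R$ has a left adjoint.
\end{proof}

For a CR functor $F$ we have $D_f\,\Mod(F)=D_{Ff}$, so $\Mod(F)$ is an LFP morphism. Together with Proposition~\ref{prop:lfp}, this shows that $\Mod$ takes values in $\LFP$.

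\runin{Natural partial operations}
Let $\K$ be an LFP category.

\begin{definition}\label{def:th}
The objects of $\Th(\K)$ are the finitely represented functors $\K\to\Set$. An arrow $f\colon P\to Q$ is a family of partial functions $f_Z\colon PZ\rightharpoonup QZ$, for $Z\in\K$, such that
\begin{enumerate}
\item[(i)] $f_Z(x)=y$ implies $f_{Z'}(Pk(x))=Qk(y)$, for every $k\colon Z\to Z'$;
\item[(ii)] the subfunctor $\dom f\colon Z\mapsto\dom f_Z$ of $P$ is finitely represented.
\end{enumerate}
Composition and all the DCR structure are those of $\Par$, taken separately at each $Z$.
\end{definition}

This is well defined. The objects $I=1$ and $P\otimes Q=P\times Q$ are finitely represented by Observation~\ref{obs:rep}. Every natural transformation between objects is an arrow, which covers identities, projections and $!$. The families $\rest f$, $f\comp g$, $\pair{f,g}$ and $\mu$ evidently satisfy~(i). They satisfy~(ii) by the same observation, since for $f\colon P\to Q$ and $g$ of the appropriate type
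\begin{align*}
  \dom\rest f&=\dom f, & \dom(f\comp g)&\cong\dom f\times_Q\dom g,\\
  \dom\mu_P&\cong P, & \dom\pair{f,g}&\cong\dom f\times_P\dom g.
\end{align*}
The axioms of a DCR category, including uniqueness of pairings, hold because they hold in $\Par$ at each $Z$. The order is pointwise, and the total arrows are the natural transformations.

Moreover $\Th(\K)$ is essentially small. A finitely presentable object is a retract of a member of the fixed set, since its identity factors through a stage of a directed colimit of such members. So there is only a set of them up to isomorphism. An arrow $f\colon P\to Q$ is determined by an object $C$ representing $\dom f$, the universal element $c\in PC$, and $f_C(c)\in QC$.

An LFP morphism $R\colon\K\to\K'$ induces a CR functor $\Th(R)\colon\Th(\K')\to\Th(\K)$ by precomposition, using Observation~\ref{obs:rep}. A natural transformation $\alpha\colon R\Rightarrow R'$ induces total arrows $P\alpha\colon PR\to PR'$, which form a lax transformation by~(i). Precomposition respects identities and composites, so $\Th$ is a 2-functor $\LFP\to(\DCRC)^{\op}$.

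\runin{Adjointness}
The two sides of the adjunction are two readings of the same data.

\begin{proposition}\label{prop:adjunction}
There is a 2-natural isomorphism of categories
\[
  \LFP(\K,\Mod(\X))\cong\DCRC(\X,\Th(\K)).
\]
\end{proposition}

\begin{proof}
Consider a functor $H(-,A)\colon\K\to\Set$ for each $A\in\X$, together with a partial function $H(Z,f)\colon H(Z,A)\rightharpoonup H(Z,B)$ for each $Z\in\K$ and $f\colon A\to B$, such that:
\begin{enumerate}
\item[(a)] each $H(Z,-)$ is a model of $\X$;
\item[(b)] $H(Z,f)(x)=y$ implies $H(Z',f)(H(k,A)x)=H(k,B)y$, for every $k\colon Z\to Z'$;
\item[(c)] each functor $Z\mapsto\dom H(Z,f)$ is finitely represented.
\end{enumerate}
Conditions (a) and (b) say that $Z\mapsto H(Z,-)$ is a functor $\K\to\Mod(\X)$. By Lemma~\ref{lem:morphisms}, condition (c) then says that it is an LFP morphism.

On the other hand, (b) and (c) say that each $H(-,A)$ is an object of $\Th(\K)$ (take $f=1_A$) and that each $H(-,f)$ is an arrow. Condition (a) then says that $A\mapsto H(-,A)$ is a CR functor. This is because the structure of $\Th(\K)$ is pointwise, and the comparison arrows, being natural transformations, are invertible exactly when their components are.

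On either side, a 2-cell is a family of functions $H(Z,A)\to H'(Z,A)$ that is natural in $Z$ and satisfies~\eqref{eq:hom} in $A$. So the two categories are isomorphic. The isomorphism is 2-natural because, on either side, the 1-cells and 2-cells of $\LFP$ act by substitution in the first argument of $H$, and those of $\DCRC$ by substitution in the second.
\end{proof}

\runin{The unit}
The unit $\eta$ corresponds to the identity of $\Th(\K)$, so it is evaluation:
\[
  (\eta Z)(P)=PZ,\qquad(\eta Z)(f)=f_Z,\qquad(\eta k)_P=Pk.
\]
It is an LFP morphism by Proposition~\ref{prop:adjunction}, so it preserves directed colimits.

\begin{lemma}\label{lem:unit}
Let $t$ be an arrow of $\Th(\K)$, and let $C$ represent $\dom t$ with universal element $c$. Then the homomorphism $\varphi\colon Y_t\to\eta C$ sending $\rest t$ to $c$ is invertible.
\end{lemma}

\begin{proof}
Since $c\in\dom t_C=D_t(\eta C)$, Lemma~\ref{lem:term} provides $\varphi$, and $\varphi(u)=u_C(c)$. Let $g$ be any arrow of $\Th(\K)$. An element of $D_g(Y_t)$ is an arrow $u$ with $\dom u=\dom(u\comp g)=\dom t$. This is the same thing as a natural transformation $\dom t\to\dom g$. The map $D_g(\varphi)$ evaluates it at $c$, and is therefore a bijection onto $(\dom g)(C)=D_g(\eta C)$ by the Yoneda lemma. Now apply Lemma~\ref{lem:domains}(1).
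\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that $\eta$ is an equivalence of categories; its quasi-inverse is then automatically an LFP morphism.

Let $C$ be finitely presentable and put $P=\K(C,-)$. Apply Lemmas~\ref{lem:unit} and~\ref{lem:term} with $t=1_P$ and $c=1_C$. They show that $h\mapsto h_P(1_C)$ is a bijection from homomorphisms $\eta C\to\eta Z$ to $PZ=\K(C,Z)$. It sends $\eta k$ to $k$. Hence
\[
  \eta\colon\K(C,Z)\to\Mod(\Th(\K))(\eta C,\eta Z)
\]
is bijective for finitely presentable $C$. Both sides turn directed colimits in the variable $C$ into limits, so it is bijective for all $C$. Thus $\eta$ is fully faithful.

By Proposition~\ref{prop:lfp} and Lemma~\ref{lem:unit}, any model $M$ of $\Th(\K)$ is a directed colimit of models $\eta C_i$. As $\eta$ is fully faithful, this diagram comes from a diagram in $\K$. Then $M\cong\colim_i\eta C_i\cong\eta(\colim_iC_i)$, so $\eta$ is essentially surjective.
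\end{proof}

\begin{remark}[Small theories]\label{rem:small}
In~\cite{DLNS21} theories are small, and the adjunction, being a composite with a biequivalence, is a biadjunction: it gives equivalences of hom-categories. That form follows from ours. Replace $\Th(\K)$ by the equivalent small theory $\Th(\K)_0$ of Remark~\ref{rem:size}. Proposition~\ref{prop:adjunction} gives equivalences $\DCRC(\X,\Th(\K)_0)\to\LFP(\K,\Mod(\X))$, natural in $\X$, and hence a left biadjoint to $\Mod$ on small theories. Its unit is $\eta$ followed by the equivalence $\Mod(\Th(\K))\to\Mod(\Th(\K)_0)$. By uniqueness of biadjoints, it agrees up to equivalence with the one in~\cite{DLNS21}.
\end{remark}

\section{Conclusions and future work}

The variety theorem comes down to two facts: the domain of an operation is represented by a term model, and a finite system of equations describes such a domain. Free models need no separate argument, since they represent the presentations with no equations.

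The finite-limit category $K_t(\X)$ of the original proof can be recognised afterwards. For domain idempotents $a$ and $b$, Lemma~\ref{lem:term} identifies homomorphisms $Y_b\to Y_a$ with arrows $u$ such that $\rest u=a$ and $u\comp b=u$. So $K_t(\X)$ is the opposite of the category of term models. At no point did we need its limits, its functoriality or its universal property.

It would be interesting to treat the relational variety theorem of~\cite{Nes21} as directly. A new idea is required there, because relational theories need not have initial models: the theory of nonempty sets has none.

\end{document}
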